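# Nonlocal and nonlinear renormalization group transformations for turbulence

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine all infinitesimal renormalization group (RG) transformations which are power series in the velocity field and preserve the nonlinear term of the three-dimensional Navier–Stokes equation, pressure included. The kernels of the series may be arbitrarily nonlocal, and the dynamical exponent may depend on the flow. In any flow volume, such a transformation acts on each velocity field by rescalings, a rigid motion, a Galilean boost and a time shift. This solves the nonlinearity constraint posed by Esser and Grossmann and carries the classification of symmetries of the Euler equation beyond the local case. Within their RG scheme, K41 scaling in the infinite system cannot be avoided by nonlocal or nonlinear transformations. For plane shear flow their list of linear transformations is complete.

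## I. INTRODUCTION

It is not known how the inertial range exponents of turbulence follow from the Navier–Stokes equation. RG theories usually start from a random force with prescribed statistics, whether they are perturbative [1] or not [2].

Esser and Grossmann [3] asked instead which transformations of the velocity field are compatible with the nonlinear term at all. They considered linear differential operators of finite order, solved the constraint without pressure, and then selected the solutions which also respect the pressure. These enforce the classical K41 exponents in an infinite system and leave the exponents free in plane shear flow. The constraint with pressure remained unsolved even within their ansatz. They also left open whether strongly nonlocal transformations exist, which might permit anisotropic rescaling or non-K41 exponents in the infinite system.

Mathematically, this is a question about symmetries of the Euler equation. *Local* symmetries, whose value at a point depends on finitely many derivatives of velocity and pressure there, are now understood. All of them are classical point symmetries. This was proved by Gusyatnikova and Yumaguzhin [4] for the Navier–Stokes equation, and recently by Shevyakov [5] for the Euler equation, confirming a conjecture of Olver [6]. But filters and other ways of eliminating degrees of freedom are nonlocal, so these theorems do not apply to them. Transformations whose parameters depend on the flow are also of interest, as the hidden scale invariance of Mailybaev and Thalabard [7] shows.

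Here we solve the constraint without assuming locality or linearity. Sections II and III give the setting and the result. Section IV contains the proof, with two calculations deferred to the appendices. Section V draws the consequences for dissipation and structure functions, and Sect. VI discusses the scope.

## II. EQUATIONS OF MOTION

Let $\Omega\subset\mathbb R^3$ be open and connected. We write the inertial part of the equation of motion and its linearization as

$$N(u)=-\mathcal P[u\cdot\nabla u],\qquad B(u,v)=DN(u)[v]=-\mathcal P A_uv,\qquad A_uv=u\cdot\nabla v+v\cdot\nabla u. \tag{1}$$

Only the following properties of the state space $V$ and the projector $\mathcal P$ are used.

(a) $V$ is a locally convex space of smooth divergence free fields on $\Omega$ which contains all compactly supported ones. Their inclusion in $V$, and that of $V$ in $C^\infty(\Omega)^3$, are continuous.

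(b) $\mathcal P$ is linear and preserves the curl. It fixes compactly supported divergence free fields and annihilates gradients of compactly supported functions. The map $B:V\times V\to V$ is continuous.

These hold for Eulerian velocities with the Leray projector in the whole space, a slab or a smooth bounded volume. There $V$ consists of the divergence free $H^\infty$ fields tangent to the walls.

They also hold for Monin's increments $v(r)=u(s+r)-u(s)$ relative to a marker at $s$, the variables of Ref. [3]. Then $\mathcal P$ includes the subtraction $\mathcal S q=q-q(0)$, and we remove $r=0$ from $\Omega$. In the slab we may use the pressure condition of Ref. [3], $p=0$ on the plates, and impose no wall condition on $V$.

## III. RG TRANSFORMATION

### A. Ansatz

With the RG flow parameter $\sigma$, let

$$u'=u+\sigma Q(u),\qquad dt'=\big(1+\sigma z(u)\big)\,dt . \tag{2}$$

Both fields are taken at the same spatial argument. Any change of the space variable, isotropic or not, is thus part of $Q$. The operator $\mathcal T$ of Ref. [3] corresponds to $Q=\mathcal T-r\cdot\nabla$.

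We admit all series $Q=\sum_{n\ge1}Q_n$ and $z=\sum_{n\ge0}z_n$, finite, convergent or formal. Here $Q_n$ comes from a continuous $n$-linear map from $V$ to smooth divergence free fields, and $z_n$ is a real homogeneous polynomial of degree $n$ on $V$. No boundary condition, decay or translational invariance is required of $Q(u)$.

Invariance of the nonlinearity means $DQ(u)[N(u)]-B(u,Q(u))=z(u)N(u)$. For linear $Q$ and constant $z$ this is Eq. (38) of Ref. [3]. We impose only its curl,

$$\operatorname{curl}\big\{DQ(u)[N(u)]+A_uQ(u)-z(u)N(u)\big\}=0\qquad\text{for all }u\in V. \tag{3}$$

### B. General solution

For a functional $f$ on $V$ put $\dot f=Df(u)[N(u)]$.

**Theorem.** *The constraint (3) holds if and only if*

$$Q(u)=\alpha u-\beta\,x\cdot\nabla u+\big(Ru-(Rx)\cdot\nabla u\big)+a\cdot\nabla u+c+\tau N(u), \tag{4}$$

*where the scalars $\alpha,\beta,\tau$, the vectors $a,c$ and the antisymmetric matrix $R$ are independent of $x$, are series of continuous homogeneous polynomials in $u$, and satisfy*

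$$\dot\alpha=\dot\beta=0,\qquad \dot R=0,\qquad c=-\dot a,\qquad z=\beta-\alpha+\dot\tau . \tag{5}$$

Nonlocal, nonlinear solutions do exist. For example, $\beta$ may be the total energy. In Monin's variables one may take $a=\operatorname{curl}v(0)$, which moves the marker along its vortex line. The theorem says that, apart from the pressure in $N$, nonlocality enters only through the twelve coefficients.

## IV. INVARIANCE OF THE NONLINEARITY

Equation (3) splits by degree, so we take $Q=Q_n$ and $z=z_{n-1}$. The idea is to differentiate (3) along perturbations with disjoint supports. After $n+1$ differentiations $Q$ is gone, and we then remove the perturbations one at a time. The pressure would couple them, so we use perturbations whose pressure is compactly supported to high order in time.

### A. Local data

Let $\mathcal J$ be the ring of real polynomials in the space and time derivatives of $u$, modulo the equations $\operatorname{div}u=0$, $\operatorname{curl}(u_t+u\cdot\nabla u)=0$ and their derivatives. For $k\geq1$ these fix $\partial_t^ku$ in terms of lower time derivatives, up to an arbitrary harmonic gradient. Hence $\mathcal J$ is freely generated by

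- the independent spatial derivatives of $u$, and
- the harmonic (symmetric traceless) parts of $\nabla^m(\partial_t+u\cdot\nabla)^ku$, for $k\ge1$ and $m\ge0$.

Each $u\in V$ defines a formal series $u(t)$ solving $u_t=N(u)$. So each $P\in\mathcal J$ gives a smooth function $P[u]$ on $\Omega$ which is polynomial in $u$.

**Lemma 1.** *If $P\neq0$, the points $x$ with $P[u](x)\ne0$ for some $u\in V$ are dense in $\Omega$.*

The proof is in Appendix B.

Let $X_1,\dots,X_{12}$ be the fields multiplying the coefficients in (4). Three of them are constant. Along solutions, modulo curl-free fields,

$$(\partial_t+A_u)u\equiv-N,\qquad(\partial_t+A_u)(-x\cdot\nabla u)\equiv N,\qquad A_uc\equiv c\cdot\nabla u, \tag{6}$$

and $\partial_t+A_u$ annihilates the other $X_i$. Thus (4) and (5) imply (3).

**Lemma 2.** *Consider the curls of seventeen fields: the nine nonconstant $X_i$, the fields $e_l\times x$ and $e_l\times u$ for $l=1,2,3$, and $\triangle u$ and $\sum_l\partial_lu\cdot\nabla\partial_lu$. The matrix of their spatial derivatives has a $17\times17$ minor $W_0$ which is a nonzero polynomial in the spatial derivatives of $u$.*

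*Proof.* The minors do not contain $x$ explicitly, since shifting the origin only adds columns to other columns. It suffices to show that the curls are linearly independent for the analytic field $u=(\sin x_3,\ \sin x_1,\ \sin(x_1+x_2))$.

At the wave vectors $\pm(2,1,0)$ and $\pm(0,1,0)$ only the two quadratic fields contribute. They give multiples of $\sin x_1\cos(x_1+x_2)e_3$ and $\cos x_1\sin(x_1+x_2)e_3$, whose curls are independent. So they drop out of any linear relation. The terms growing with $x$ eliminate dilation and rotations, and the constant term eliminates $e_l\times x$.

There remains $\operatorname{curl}(\alpha u+\mu\triangle u+a\cdot\nabla u+b\times u)=0$. On a mode with wave vector $k$ and real polarization $e$, this reads $(\alpha-\mu|k|^2+ia\cdot k)\,k\times e=(b\cdot k)e$. The three wave vectors are independent and not all of equal length, so all coefficients vanish. ∎

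Choose $k_0$ such that the derivatives of the $X_i$ up to order $k_0$ have rank 12 wherever $W_0\ne0$. For a field $w$, let $\mathcal W(w)$ denote all $13\times13$ minors of the derivatives of $X_1,\dots,X_{12},w$ up to order $k_0+1$. They are linear in $w$, with coefficients in $\mathcal J$.

On a connected open set where $W_0\neq0$,

$$\mathcal W(w)=0\quad\Longleftrightarrow\quad w=\sum_if_iX_i\ \text{ with }\nabla f_i=0. \tag{7}$$

Indeed, $\mathcal W(w)=0$ gives $\partial^\gamma w=\sum f_i\partial^\gamma X_i$ for $|\gamma|\le k_0+1$. Differentiating the relations with $|\gamma|\le k_0$ yields $\nabla f_i=0$.

### B. Perturbations with compactly supported pressure

Let $\mathcal D$ be the ring of spatial differential operators with coefficients in $\mathcal J$. Differential operators over a field form an Ore domain [8], so they have a skew field of fractions. Call it $\mathcal K$ when the coefficients are fractions of elements of $\mathcal J$.

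*Any finitely many elements of $\mathcal K$ can be brought into $\mathcal D$ by right multiplication with one nonzero $Z\in\mathcal D$.* To do so, take a common right denominator and multiply it on the right by a high power of the denominators of all coefficients. Solving underdetermined equations by such algebraic means is an idea familiar from Gromov's work [9].

Over $\mathcal K$, the linearized Euler operator is $\mathcal L=-A_u+\nabla\Pi$, with $\Pi=\triangle^{-1}\operatorname{div}A_u$. For a two-component test function $\varphi$ put

$$C_0\varphi=(\partial_3\varphi_1,\ \partial_3\varphi_2,\ -\partial_1\varphi_1-\partial_2\varphi_2).$$

Given $0\ne Z\in\mathcal D$, the matrix $C=C_0Z$ maps $\mathcal K^2$ bijectively onto the divergence free columns. There is therefore a $2\times2$ matrix $G$ with

$$\mathcal LC-C_t=CG . \tag{8}$$

Expand the coefficients in Taylor series in $t$, and solve $\Phi_t=G\Phi$, $\Phi(0)=1$, in formal series over $\mathcal K$. Then $(C\Phi)_t=\mathcal LC\Phi$.

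For a given integer $K$, choose $Z_1\neq0$ such that the Taylor coefficients of $\Phi Z_1$ and $\Pi C\Phi Z_1$ up to order $K$ lie in $\mathcal D$. Truncate $\Phi Z_1$ there, evaluate its coefficients on any $u\in V$, and apply it to $\varphi$. This gives a polynomial $\varphi(t)$ supported in $\operatorname{supp}\varphi$. By (b), the field $\delta(t)=C[u(t)]\varphi(t)$ satisfies

$$\delta_t=B(u,\delta)+O(t^K),\qquad\delta(0)=C_0ZZ_1\varphi . \tag{9}$$

Also fix $0\ne Z_2\in\mathcal D$ such that $GZ_2$ and $\Pi CZ_2$ have entries in $\mathcal D$. Consider the system

$$\begin{gathered}\operatorname{div}w=0,\qquad \operatorname{div}\circ E=0,\qquad\nabla\hat z=0,\qquad\operatorname{curl}(w_t+A_uw-\hat zu_t)=0,\\ \operatorname{curl}\circ\big(E_t+EG+A_uE+A_wC+\hat zA_uC\big)Z_2=0 .\end{gathered}\tag{10}$$

The unknowns are a field $w$, a function $\hat z$, and the coefficients of a $3\times2$ spatial differential operator $E$ of order at most $\ell$. This is a finite linear system with coefficients in $\mathcal J$.

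**Lemma 3.** *There are an integer $K$ and a nonzero $W_1\in\mathcal J$, depending only on $Z,Z_2,\ell$, with the following property. Each component of $W_1\mathcal W(w)$ is a $\mathcal J$-linear combination of derivatives of the equations (10), taken fewer than $K$ times with respect to $t$.*

The proof is in Appendix A.

### C. Removing the perturbations

Fix a ball $U_0$ with closure in $\Omega$. By continuity of $Q$ there is an integer $\ell_0$ such that its $n$-linear form, with all arguments but one fixed, is bounded from $C^{\ell_0}$ fields supported in $U_0$ to $C^{k_0}(\overline{U_0})$. The integer $\ell_0$ does not depend on the fixed arguments.

We prove the following statement by downward induction on $j$.

$(H_j)$ *There is a nonzero $Z\in\mathcal D$ such that, for all $u\in V$ and all test functions $\varphi_1,\dots,\varphi_j$ with disjoint supports in $U_0$, the field*

$$w=D^jQ(u)[C_0Z\varphi_1,\dots,C_0Z\varphi_j]$$

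*satisfies $\mathcal W(w)=0$ in $U_0$ outside these supports.*

For $j=n+1$ we have $w=0$. Assume $(H_{j+1})$ with an operator $Z$. Take $K$ from Lemma 3 with $\ell=\ell_0+\operatorname{ord}C$, and then take $Z_1$ as in (9). We show that $(H_j)$ holds with $ZZ_1$.

Fix $u$ and the test functions, and let $\delta_1(t),\dots,\delta_j(t)$ be the perturbations (9). Let $x\in U_0$ lie outside the supports, with $W_0[u](x)\ne0$. Choose concentric balls $U'\Subset U\subset U_0$ around $x$ which avoid the supports and on which $W_0[u]\ne0$. For $\psi$ supported in $U'$ define the formal series

$$\begin{gathered}w=D^jQ(u(t))[\delta_1,\dots,\delta_j],\qquad\hat z=D^jz(u(t))[\delta_1,\dots,\delta_j],\\ E^0\psi=D^{j+1}Q(u(t))[\delta_1,\dots,\delta_j,C\psi].\end{gathered}$$

*Locality.* The statement $(H_{j+1})$ is a polynomial identity, so it also holds for formal series. By (7), $E^0\psi$ is a combination of the $X_i$ with locally constant coefficients on $U\setminus\operatorname{supp}\psi$. Compute these coefficients $f_i(\psi)$ by Cramer's rule at one fixed point of $U\setminus\overline{U'}$, and set

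$$E\psi=E^0\psi-\sum_if_i(\psi)X_i .$$

If $\psi$ is supported in a closed ball in $U'$, then $E\psi$ vanishes on the connected complement of that ball in $U$. A partition of unity gives $\operatorname{supp}E\psi\subset\operatorname{supp}\psi$ in general.

At each point of $U'$, every Taylor coefficient of $E$ is thus a distribution of order at most $\ell$ supported at that point. As in Peetre's theorem [10], $E$ is a differential operator of order at most $\ell$ with smooth coefficients.

*The equations.* Differentiate (3) in the directions $\delta_1,\dots,\delta_j$. Disjointness gives $B(\delta_l,\delta_{l'})=0$ for $l\ne l'$, and both $\delta_l$ and $\operatorname{curl}B(u,\delta_l)$ vanish on $U$. Using (9), we obtain on $U$

$$\operatorname{curl}(w_t+A_uw-\hat zu_t)=O(t^K).$$

Differentiate (3) once more, in the direction $\delta=CZ_2\psi$ with $\psi$ independent of $t$. By (8) and (b), $B(u,\delta)-\delta_t=C(GZ_2-Z_{2,t})\psi$. Therefore

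$$\operatorname{curl}\big(E^0_t+E^0G+A_uE^0+A_wC+\hat zA_uC\big)Z_2\psi=D^{j+1}z[\delta_1,\dots,\delta_j,\delta]\,\operatorname{curl}N+O(t^K).$$

Now replace $E^0$ by $E$. By (6), the right side becomes a combination of the nine nonzero $\operatorname{curl}X_i$ with $x$-independent coefficients. The left side now vanishes on $U\setminus\overline{U'}$, so these coefficients are $O(t^K)$ by Lemma 2. Hence (10) holds on $U'$ up to $O(t^K)$.

*Conclusion.* Lemma 3 gives $W_1\mathcal W(w)=0$ at $x$ and $t=0$. Thus $W_0W_1\mathcal W(w)=0$ outside the supports, for every $u$. All factors are polynomial in $u$, so by Lemma 1 we can cancel $W_0W_1$ at a dense set of points. Continuity in $x$ gives $(H_j)$.

### D. The coefficients

Since $U_0$ was arbitrary, $(H_0)$ gives $\mathcal W(Q(u))=0$ throughout $\Omega$. By (7), $Q(u)=\sum f_iX_i$ near any $x$ with $W_0[u](x)\neq0$. Cramer's rule for the curls, followed by evaluation at $x$, represents each $f_i$ as a continuous polynomial divided by $W_0[u](x)$. For each $x$ this denominator is a nonzero polynomial on $V$, by (a).

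Restrict to a sufficiently large finite-dimensional subspace of $V$. The rational functions $f_i$ obtained at $x$ and at nearby points agree on an open set of $u$, hence identically. As $\Omega$ is connected, they do not depend on $x$.

For $x\ne x'$, the polynomials $W_0[u](x)$ and $W_0[u](x')$ depend on independent linear forms in $u$, so they are coprime. Thus each $f_i$ is a polynomial. It is continuous where $W_0[u](x)\ne0$, and therefore everywhere.

This proves (4). Inserting (4) into (3) and using (6) and Lemma 2 gives (5). ∎

## V. ENERGY DISSIPATION AND STRUCTURE FUNCTIONS

### A. Infinite system

We use Monin's variables and the requirements of Ref. [3]: $z$ is constant, $Q$ is independent of $\nu$, $Q(v)$ vanishes at $r=0$, and the renormalized viscous term is linear in $v$.

For $n\ge2$ the last requirement says $\operatorname{curl}\{DQ_n[\mathcal S\triangle v]-\triangle Q_n\}=0$. By (4), the left side is

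$$2\beta\operatorname{curl}\triangle v+2\tau\operatorname{curl}\sum_l\partial_lv\cdot\nabla\partial_lv$$

plus a combination of the $\operatorname{curl}X_i$. Lemma 2 gives $\beta=\tau=0$, and (5) gives $\alpha=0$.

The remaining terms say that $R$ and $a$ are conserved by the heat flow. This flow takes every $H^\infty$ field to zero. Since $R$ and $a$ are continuous and homogeneous of positive degree, they vanish, and so does $c=-\dot a$. Hence $Q_n=0$.

For $n=1$, degree counting gives $\tau=0$ and constant $\alpha,\beta,R,a$. Then $c=0$, and the condition at $r=0$ gives $a=0$. *The only admissible transformations are therefore*

$$Q(v)=\alpha v-\beta\,r\cdot\nabla v+Rv-(Rr)\cdot\nabla v,\qquad z=\beta-\alpha . \tag{11}$$

This is the five-parameter family (49) of Ref. [3], with $\alpha=\alpha_0$ and $\beta=1+\alpha_1$. In particular, anisotropic rescaling is impossible.

The argument of Ref. [3] now applies to the whole class (2). The viscosity rescales with exponent $\alpha+\beta$ and the dissipation rate with exponent $3\alpha-\beta$. An inverse RG step which keeps the dissipation rate invariant thus has $\beta=3\alpha>0$. Invariance of the isotropic structure functions in the limit $\nu\to0$ means $(m\alpha-\beta r\partial_r)D^{(m)}=0$. Hence $D^{(m)}\propto r^{m/3}$.

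### B. Plane shear flow

*Fixed plates.* Let $u$ be the Eulerian velocity, and require $Q(u)$ to be tangent to the plates $x_2=0,L$. By (4), on both plates

$$(Ru)_2+c_2+(a-\beta x-Rx)_2\,\partial_2u_2=0 .$$

For generic $u$ the functions $1,u_1,u_3,\partial_2u_2,x_1\partial_2u_2,x_3\partial_2u_2$ are independent on each plate. Hence $R_{21}=R_{23}=a_2=c_2=\beta=0$. No transformation within a fixed channel changes the length scale.

*Families of channels.* In Ref. [3], $Q$ acts on smooth families $v(r;s,L)$, and the constraint is imposed at each value of $(s,L)$. Let $Q$ be any continuous linear operator from such families to smooth divergence free families, possibly nonlocal in $s$ and $L$ as well. Let $z=z(s,L)$.

For a function $f(s,L)$ put $Q_f=Qf-fQ$. Polarize (3) and compare the pairs $(fu,v)$ and $(u,fv)$. This gives

$$\operatorname{curl}A_v(Q_fu)=\operatorname{curl}A_u(Q_fv). \tag{12}$$

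Fix $(s,L)$. The second derivatives of $v$ enter the left side as $(Q_fu)\cdot\nabla\operatorname{curl}v$. So $Q_fu$ vanishes near any point near which $u$ vanishes, and $Q_f$ acts on germs.

Put $c_i=Q_fe_i$. Then (12) gives $\partial_i\operatorname{curl}Q_fu=\operatorname{curl}A_uc_i$. Cross-differentiating and comparing third derivatives of $u$ yields $\xi_j(c_i\cdot\xi)=\xi_i(c_j\cdot\xi)$ for all $\xi$. Hence $c_i=\lambda_fe_i$, and $\operatorname{div}c_i=0$ makes $\lambda_f$ independent of $r$. Thus $Q_fu-\lambda_fu$ has constant curl and zero divergence. It vanishes for compactly supported $u$, and then for all $u$ by locality.

The map $f\mapsto\lambda_f$ obeys the Leibniz rule, so it is a vector field $b\cdot\nabla_s+b_L\partial_L$. This operator solves (3) with $z=0$. Subtracting it from $Q$ leaves an operator which commutes with all $f$. By Hadamard's lemma, that operator acts at each $(s,L)$ separately. The theorem and the condition at $r=0$ show that $Q$ equals (11) plus $b\cdot\nabla_s+b_L\partial_L$, with coefficients depending on $(s,L)$.

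It remains to impose $p=0$ on the plates, which the curl does not see. The pressure changes by $2\alpha p+\mathcal Zp$, where

$$\mathcal Z=-(\beta r+Rr)\cdot\nabla_r+b\cdot\nabla_s+b_L\partial_L .$$

On the plates this change must vanish, up to an affine function, which $\mathcal S\nabla$ annihilates. There $\mathcal Zp$ is $\partial_2p$ times the normal displacement relative to the plate. For compactly supported $v$, the function $\partial_2p$ is analytic on the plates, decays exponentially, and is in general nonzero. So $\mathcal Z$ must be tangent to $r_2=-s_2$ and $r_2=L-s_2$:

$$R_{21}=R_{23}=0,\qquad b_2=-\beta s_2,\qquad b_L=-\beta L . \tag{13}$$

These are the conditions (52) of Ref. [3], where they were shown to be sufficient. They are therefore also necessary, and no further linear transformation is available to restrict the exponents.

## VI. SUMMARY AND DISCUSSION

The nonlinearity constraint has the general solution (4), (5), whatever the geometry or the pressure boundary condition. To first order, each transformed flow is a rescaled and displaced copy of the original flow, seen from a moving frame at a shifted time. None of the transformations filters out a range of scales.

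The theorem concerns infinitesimal transformations in three dimensions which act on the field at one time, without explicit time dependence, and are power series in the velocity. The local theorem of Ref. [5], which we have not used, also allows explicit time dependence and arbitrary smooth functions of the local derivatives. Transformations coupling different channels have been classified here only in the linear case.

The statements about structure functions rest on the statistical postulates of Ref. [3] and do not exclude intermittency in real flows. They show that this RG scheme cannot produce intermittency in the infinite system by enlarging its ansatz within the class (2).

## APPENDIX A: PROOF OF LEMMA 3

We turn (10) into an equation for pseudodifferential symbols, as in the symmetry approach to integrability [11]. The information lies in their poles at complex null wave vectors, which are also decisive in Ref. [5]. For the differential algebra see Ref. [12].

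*1. A generic flow.* Choose a formal Euler solution $u\in\mathbb R[[t,x]]^3$ for which the generators of $\mathcal J$ take algebraically independent values at the origin. Independence is meant over the field generated by the finitely many real coefficients in $Z$, $Z_2$ and (10).

It suffices to prove $\mathcal W(w)=0$ for every formal power series solution of (10) on this flow. Indeed, the derivatives of (10) at the origin are linear forms in the Taylor coefficients of the unknowns. A linear form in finitely many of these coefficients which vanishes on their common kernel is a finite combination of them. By algebraic independence, such a relation then holds over the fractions of $\mathcal J$. Clearing denominators gives $W_1$.

Let $\mathbb F$ be the fraction field of $\mathbb R[[t,x]]$. In the skew field of fractions of spatial differential operators over $\mathbb F$, put $M=EC^{-1}$, acting on divergence free columns. Equations (8) and (10) give

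$$M_t+[M,\mathcal L]=\mathcal L_w+\hat z\mathcal L,$$

where $\mathcal L_w$ is $\mathcal L$ with $u$ replaced by $w$. Subtract $(\int\hat z\,dt)\,u_t$ from $w$ and $(\int\hat z\,dt)\,\mathcal L$ from $M$. This removes $\hat z$ and does not change $\mathcal W(w)$.

To first order in $\epsilon$, $u+\epsilon w$ is now an Euler flow, and $1+\epsilon M$ intertwines the linearized equations at $u$ and $u+\epsilon w$.

*2. Lagrangian symbols.* Use Lagrangian coordinates $y$, with $y=x$ at $t=0$, and write a prime for $\partial_t$ at fixed $y$. Let $F=\partial x/\partial y$ and $g=F^TF$, so $\det g=1$. The Cauchy invariant $\omega=F^{-1}\operatorname{curl}u$ is nonzero and independent of time.

For a velocity perturbation $Fb$, the field $\theta=\operatorname{curl}_y(gb)$ obeys

$$\theta'=\omega\cdot\nabla b-b\cdot\nabla\omega=:\mathsf L\theta .$$

Do the same for $u+\epsilon w$ in its own Lagrangian coordinates. Its metric is $g+\epsilon h$, with $\operatorname{tr}(g^{-1}h)=0$. Its Cauchy invariant is again independent of time. Write its operator as $\mathsf L+\epsilon\,\delta\mathsf L$. The two changes of variables differ by $\epsilon$ times a differential operator, so the intertwining relation becomes

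$$\mathsf M'+[\mathsf M,\mathsf L]=\delta\mathsf L \tag{A1}$$

for some $\mathsf M$ over the same skew field.

Use the first two components of a divergence free column as coordinates. Expand all operators in $2\times2$ symbols which are homogeneous rational functions of $\xi$, where $\xi$ stands for $\partial_y$. Define

$$\Lambda=\xi\times g(\cdot)\ \text{ on }\xi^\perp,\quad v=g^{-1}\xi,\quad k=Fv,\quad q=\xi\cdot v=|k|^2,\quad\kappa=\omega\cdot\xi .$$

Then $\Lambda^2=-q$, and $\mathsf L$ has order zero with principal symbol

$$H=\kappa\Lambda^{-1}=-\kappa\Lambda/q .$$

For a symmetric matrix $\chi$ put $\Lambda_\chi=\xi\times\chi(\cdot)$. The derivative of $\kappa\Lambda^{-1}$ with respect to $g$ in the direction $\chi$ is

$$H[\chi]=-\kappa\left(\frac{\operatorname{tr}(\Lambda\Lambda_\chi)\,\Lambda}{q^2}+\frac{\Lambda_\chi}q\right),\qquad\operatorname{tr}(\Lambda\Lambda_\chi)=\chi(v,v)-q\operatorname{tr}(g^{-1}\chi). \tag{A2}$$

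*3. Poles.* The quadric $q$ is irreducible. Call a rational function *regular* if it has no pole along $q=0$, and write $\equiv$ for equality of regular functions modulo $q$.

With the strain $S=\operatorname{sym}\nabla u\neq0$ we have $q'=-2S(k,k)\not\equiv0$. So a nonzero time-independent function has neither a zero nor a pole along $q=0$.

Modulo $q$, the matrix $\Lambda$ is nonzero and nilpotent. Hence $pq'+\kappa[\Lambda,\cdot\,]$ is invertible modulo $q$ for every integer $p\ne0$. Writing $\operatorname{ord}_q$ for the order of vanishing along $q=0$, we get for any matrix $\mu$

$$\operatorname{ord}_q\mu=p\ne0\quad\Longrightarrow\quad\operatorname{ord}_q\big(\mu'+[\mu,H]\big)=p-1. \tag{A3}$$

*4. A rapidly varying strain.* Let $T$ be the harmonic part of $\nabla\nabla u$. The twelve components of $S$ and $T$, with all their material derivatives, are algebraically independent over $\mathbb Q$. This is because they differ from generators of $\mathcal J$ only by terms of lower time order.

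Their differentials therefore generate a free submodule of the Kähler differentials of $\mathbb F$ over $\mathbb Q$, viewed as a module over the principal ideal domain $\mathbb F[\partial_t]$. The Laurent series $\mathbb F((\lambda^{-1}))$, with $\partial_t$ acting as $\partial_t+\lambda$, form a divisible and hence injective module.

Consequently, for any harmonic tensors $\gamma,\Gamma$ of ranks two and three over $\mathbb F$, there is a derivation $d:\mathbb F\to\mathbb F((\lambda^{-1}))$ with

$$d(f')=(\partial_t+\lambda)\,df,\qquad dS=\gamma,\qquad dT=\lambda\Gamma .$$

It describes the linear response to a strain varying like $e^{\lambda t}$. Extend it by $d\xi=0$. It annihilates time-independent functions, and maps regular functions to series with regular coefficients.

Apply $d$ to $F'=(\nabla u)F$ and to the $y$-derivative of this equation. The parts of $\nabla u$ and $\nabla\nabla u$ other than $S$ and $T$ are determined by $\operatorname{curl}u=F\omega$ and its gradient. They are thus rational in $F$ and $\partial_yF$, with time-independent coefficients. Comparing leading powers of $\lambda$ gives

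$$dg=2\lambda^{-1}F^T\gamma F+O(\lambda^{-2}),\qquad d(\partial_{y_i}g)=2\Gamma(F\,\cdot,F\,\cdot,Fe_i)+O(\lambda^{-1}). \tag{A4}$$

*5. The leading symbol is scalar.* Write the symbol of $\mathsf M$ as $m+\mu+\dots$, with degrees $n,n-1,\dots$. If $\mathsf M$ has order at most zero, take $n=1$ and $m=0$. The degree $n$ part of (A1) is $m'+[m,H]=0$.

Suppose that the traceless part $m_0$ of $m$ is nonzero. By (A3), it is regular and $m_0\not\equiv0$. Applying $d$ gives

$$(\partial_t+\lambda)dm_0+[dm_0,H]=-[m_0,H[dg]].$$

The coefficients of $dm_0$ are regular. So by (A4), $[m_0,H[\chi]]$ is regular whenever $\operatorname{tr}(g^{-1}\chi)=0$. By linearity, $\chi$ may have any regular entries.

Every regular traceless $2\times2$ matrix is $\Lambda_\chi$ for such a $\chi$. To see this, first choose the upper $2\times2$ block of $\chi$. Then correct the trace by a term $\xi\otimes c+c\otimes\xi$, which does not change $\Lambda_\chi$.

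Now restrict to $\operatorname{tr}(\Lambda\Lambda_\chi)=0$. By (A2), $m_0$ commutes modulo $q$ with a two-dimensional space of traceless matrices. This is impossible for a nonzero traceless $2\times2$ matrix. Hence $m$ is scalar and $m'=0$.

*6. The next symbol.* Put $Y=\partial_\xi m$ and $\{m,H\}=Y\cdot\partial_yH-\partial_ym\cdot\partial_\xi H$. The degree $n-1$ part of (A1) is

$$\mu'+[\mu,H]=\delta H-\{m,H\}=H[\hat h]+H_0,\qquad\hat h=h-Y\cdot\partial_yg . \tag{A5}$$

Here $H_0$ is rational in $g$ and $\xi$, with time-independent coefficients. For $n\ge2$, the quantities $\delta H$ and $h$ are to be replaced by zero throughout this step.

The right side of (A5) has the same double pole as $\tau H'$, where

$$\tau=\frac{-h(v,v)-\{m,q\}}{q'} \tag{A6}$$

is regular. By (A3), $\mu-\tau H$ is regular. So $d\mu$ has the same double pole as $\tau H[dg]$, and this pole starts at order $\lambda^{-1}$. On the other hand, (A5) gives

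$$(\partial_t+\lambda)d\mu+[d\mu,H]=H[d\hat h]+O(\lambda^{-1}). \tag{A7}$$

Suppose that $d\hat h$ has a leading term $\lambda^ph_p$ with $p>0$. By (A4) it comes from $dh$, so $h_p$ is independent of $\xi$ and $\operatorname{tr}(g^{-1}h_p)=0$. By (A7), $H[h_p]$ is the coefficient of $\lambda^{p-1}$ in $d\mu$, and so has no double pole. Then $h_p(v,v)\equiv0$, which makes $h_p$ proportional to $g$. Being traceless, it is zero, a contradiction.

Thus $d\hat h=O(1)$. Comparing the double poles in the $\lambda^{-1}$ coefficient of $d\mu$ yields

$$2\tau\,\gamma(k,k)+2\,\Gamma(k,k,FY)\equiv h_0(v,v). \tag{A8}$$

The matrix $h_0$ is the $\lambda^0$ coefficient of $dh$. It depends on $\gamma$ and $\Gamma$, but not on $\xi$.

At any nonzero null vector $k$, the left sides of (A8), for all $\gamma$ and $\Gamma$, determine $\tau$ and $FY$. Indeed, $k\otimes k$ is not a multiple of the identity. And if $\Gamma(k,k,b)=0$ for all harmonic $\Gamma$, then $|x|^2$ divides $(k\cdot x)^2(b\cdot x)$, so $b=0$.

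For $n\ge2$ we have $h_0=0$, hence $Y\equiv0$. As $Y$ is independent of time, $Y=0$. Then $m=\xi\cdot Y/n=0$, contrary to the choice of $n$.

So $n=1$. Now $\tau$ and $FY$ are homogeneous of degree zero, and by (A8) they have no poles on the projective conic $q=0$. They are therefore constant on it. We replace $\tau$ by this constant in $\mathbb F$, and write $Y=Y_0+qf$ with $Y_0\in\mathbb F^3$ and $f$ regular.

Applying $d$ to the last relation shows that $f\,\gamma(k,k)$ is constant on the conic for every $\gamma$. This forces $f\equiv0$. Applying $\partial_t$ then gives $Y_0'=0$. So $Y-Y_0$ is independent of time and vanishes on the conic, hence is zero.

Thus $m=Y\cdot\xi$ for a time-independent vector field $Y$. With the Lie derivative $L_Y$ we have $\{m,q\}=-(L_Yg)(v,v)$, and (A6) becomes

$$h-L_Yg=\tau g'+2\rho g,\qquad\tau,\rho\in\mathbb F. \tag{A9}$$

*7. Return to Eulerian variables.* Let $\eta$ be the first-order displacement of the particles in the flow $u+\epsilon w$, minus the frozen-in field $FY$. Then

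$$w=\eta_t+u\cdot\nabla\eta-\eta\cdot\nabla u,$$

and (A9) reads $\operatorname{sym}\nabla\eta=\tau S+\rho I$. For $\zeta=\eta-\tau u$ we obtain

$$\operatorname{sym}\nabla\zeta+\operatorname{sym}(u\otimes\nabla\tau)=\rho I,\qquad\operatorname{div}u=0. \tag{A10}$$

Suppose that $\nabla\tau\ne0$. Regard (A10) as seven linear equations for the seven unknowns $(\zeta,u,\rho)$, over the field generated by $\tau$ and its spatial derivatives. Their weighted principal symbol is invertible. Indeed, on the plane $\xi^\perp$ the symbol equations give $\operatorname{sym}(u\otimes(\nabla\tau)_\perp)=\rho I$, where $(\nabla\tau)_\perp$ is not null. This forces $\rho=0$ and $u=0$, and then $\zeta=0$.

The system is therefore invertible over the corresponding skew field. Clearing left denominators shows that each $u_i$ satisfies a nontrivial linear differential equation with coefficients built from $\tau$. The field generated by $\tau$, $u$ and their spatial derivatives then has differential transcendence degree at most one over $\mathbb Q$. But $u_1$ and $u_2$ are differentially independent. Hence $\nabla\tau=0$.

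By (A10), $\zeta$ is a conformal Killing field, and

$$w=\tau_tu+\tau u_t+\zeta_t+u\cdot\nabla\zeta-\zeta\cdot\nabla u .$$

The function $\operatorname{div}\zeta$ is affine in $x$, and $\operatorname{div}w=0$ gives $(\partial_t+u\cdot\nabla)\operatorname{div}\zeta=0$. Take two spatial derivatives. Since the vectors $\partial_i\partial_ju$ span three dimensions, $\nabla\operatorname{div}\zeta=0$, and then $\partial_t\operatorname{div}\zeta=0$.

So $w$ is a combination of the $X_i$ and a rigid rotation $b\times x$, with $x$-independent coefficients. In $\operatorname{curl}(w_t+A_uw)=0$, this rotation produces the Coriolis term $2\operatorname{curl}(b\times u)$. By Lemma 2 nothing can cancel it. Hence $b=0$ and $\mathcal W(w)=0$. ∎

## APPENDIX B: PROOF OF LEMMA 1

Let $U$ be a ball with closure in $\Omega$, and let $V_U$ consist of the fields in $V$ which are analytic in $U$. It contains extensions of all divergence free polynomials. It is invariant under $N$, because a field with analytic divergence and curl is analytic.

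Suppose that a nonzero $P\in\mathcal J$ vanishes on $U$ for all $u\in V_U$, and take $P$ of least degree. Fix $u\in V_U$ whose strain is not identically zero in $U$.

Analytic functions on $U$ form an integral domain, so the construction (9) also works with these as coefficients. Differentiate $P[u]=0$ along the resulting perturbations, with $K$ larger than the time order of $P$, and cancel the right denominator. This shows that the linearization of $P$ vanishes as an operator on divergence free columns, with time derivatives eliminated by means of $\mathcal L$.

The $k$th material derivative of a perturbation is given by an operator of order zero. Its principal symbol, applied to an amplitude $b\perp\xi$, is the $k$th derivative $b^{(k)}$ along the short-wave equations [13]

$$\xi'=-(\nabla u)^T\xi,\qquad b'=-(\nabla u)b+2\xi\,\frac{\xi\cdot(\nabla u)b}{|\xi|^2},\qquad(\nabla u)_{ij}=\partial_ju_i .$$

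By induction, for $k\ge1$,

$$b^{(k)}=2^kk!\,\frac{S(\xi,\xi)^{k-1}\,\big(\xi\cdot(\nabla u)b\big)}{|\xi|^{2k}}\;\xi+\text{poles of lower order}. \tag{B1}$$

The leading coefficient does not vanish identically on the null cone, as the choice $b=\xi$ there shows. The linearization of $(\partial_t+u\cdot\nabla)^ku$ differs from this operator only by lower material derivatives.

Suppose that some partial derivative of $P$ with respect to a generator is not identically zero on $U$ for our $u$. Among such generators take the largest spatial order $m$, and for this $m$ the largest time order $k$.

If $k\ge1$, the corresponding partial derivatives form a nonzero harmonic tensor $\Gamma$. By (B1), the highest pole in the degree $m$ symbol vanishes only if $|\xi|^2$ divides $\Gamma(\xi,\dots,\xi)$. This is impossible for a nonzero harmonic polynomial.

If $k=0$, a nonzero linear form on the $m$th derivatives of divergence free fields annihilates all tensors $b\otimes\xi^{\otimes m}$ with $b\perp\xi$. This is impossible too, since these tensors span that space.

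So all partial derivatives of $P$ vanish on $U$ for these $u$. Being polynomial in $u$, they vanish for all $u\in V_U$. By minimality $P$ is constant, hence zero, a contradiction. ∎
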